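\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fin}{\hfill$\square$\medskip}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Example}{Example}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]

\begin{document}

\title{{\bf Almost Sure Gibbsianness with Exponential Rate for Time-Evolved
Ising Measures at All Temperatures}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
Abstract: We start a stochastic dynamics from a translation-invariant Gibbs
measure of the Ising model on $\Z^d$, $d\geq 2$. The temperature and the field
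are arbitrary; the critical point and the coexistence region are included. If
the components evolve independently, we prove that at every time, around
almost every configuration, the conditional probabilities depend exponentially
weakly on distant spins, whatever values these spins take. The same holds up to
any given time for sufficiently weak non-gradient, non-Markovian drifts and
for weakly interacting spin flips. The main tools are a comparison with
randomly revealed spins and an entropy inequality which improves under
iteration.
\end{quote}
\vspace{12pt}

\section{Introduction}

Let a system of spins be distributed according to a Gibbs measure $\nu$ and
then evolve at random, by spin flips or by stochastic differential equations
\begin{equation}\label{sde}
dX_x(s)=b_x(s,X)\,ds+dB_x(s),\qquad x\in\Z^d .
\end{equation}
We ask whether its law $\nu^t$ at time $t$ still has a local description.

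For small $t$ this has been studied by cluster expansions: in \cite{EFHR,LR}
for spin flips, in \cite{DR} for gradient drifts, and by Redig, R\oe lly and
Ruszel \cite{RRR} for non-gradient drifts with memory. Longer times are
accessible to expansions when the initial interaction is weak \cite{EFHR,RR}.
At low temperature the Gibbs property is lost after a finite time
\cite{EFHR,KR}: the conditional probabilities of $\nu^t$ acquire points of
essential discontinuity.

Dobrushin proposed that such pathologies should concern only exceptional
configurations, and that the typical ones should keep a short-range
description. For renormalized Ising measures, descriptions with decay estimates
were obtained at very low temperature in \cite{BKL,DS}. The result closest to
ours is due to Fern\'andez, Le Ny and Redig \cite{FLR}. They use monotonicity
to show that noisy decimations of the Ising phases are almost surely
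quasilocal. This gives no rate, and it needs a monotone transformation. A
related qualitative statement appears in filtering theory \cite{RvH}. The
question of the rate has recently returned as the question whether the
\emph{Markov length} of a noisy state is finite \cite{SH}. This length is
finite at high temperature, but for some low-temperature Gibbs states it
diverges at a finite noise level \cite{ZG}. It also governs the locality of
the time-reversed drift in diffusion models \cite{ZHLOG}.

We prove that for the Ising model the rate is always exponential. If the
components evolve independently, there is no restriction on the dimension
$d\geq2$, the temperature, the field, the time or the single-site dynamics. So
the loss of Gibbsianness is never accompanied by a transition for typical
configurations. The property is also stable: up to any time $T$ it survives
all sufficiently weak interactions in the dynamics, although these destroy
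monotonicity. The admissible strength of the interaction depends on $T$, and
we do not obtain uniformity as $T\to\infty$.

Given the configuration at time $t$, the initial spins form an Ising model in
a random field, and this field is generated by the spins themselves. We must
show that the influence of the worst boundary condition decays exponentially.
For independent Gaussian fields such decay holds in the plane \cite{DX,AHP}
but fails at low temperature and weak disorder when $d\geq3$. Our field knows
the phase it comes from, and this restores the decay in all dimensions. First
we show that every informative dynamics screens at least as well as revealing
a small fraction of the initial spins. Together with an inequality of Ding,
Song and Sun \cite{DSS}, this settles the critical point. In the coexistence
region, a boundary condition which is wrong at $K$ sites changes probabilities
by at most $e^{4\beta K}$. We deduce that it can spoil only $O(K)$ blocks in
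the bulk, and iterate. The input on the pure model is the mixing theorem of
Duminil-Copin, Goswami and Raoufi \cite{DGR}. Finally, disagreement percolation
for two copies, in the spirit of \cite{vdB,Sh,AHP}, turns the resulting
estimate into exponential decay and absorbs the interaction of the dynamics.

Section \ref{notations} contains the definitions, our assumptions (A1)--(A3)
and three classes of examples. The main theorem is stated and proved in
section \ref{main}. The assumptions are checked for the interacting examples
in section \ref{appendix}.

\section{Notations and Definitions}\label{notations}

\subsection{Gibbs and almost Gibbs measures}

Distances are measured in the maximum norm and $\Lambda_n=[-n,n]^d\cap\Z^d$.
Paths and connected sets refer to nearest-neighbour edges, and $\partial V$ is
the outer vertex boundary of $V$. For probability measures we write
$\|P-Q\|=\sup_A|P(A)-Q(A)|$.

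Fix $d\geq2$, $\beta\geq0$ and $h\in\R$. For finite $V$, the Ising measure on
$\{-1,1\}^V$ with boundary condition $\zeta$ is
\[
\mu_V^\zeta(\sigma)\propto\exp\Bigl(\beta\sum_{xy\cap V\neq\emptyset}
\sigma_x\sigma_y+h\sum_{x\in V}\sigma_x\Bigr),\qquad
\sigma_{V^c}=\zeta_{V^c},
\]
where $xy$ runs over edges. The infinite-volume limits with plus and minus
boundary condition are $\mu^+$ and $\mu^-$. They differ only if $h=0$ and
$\beta>\beta_c$, and every translation-invariant Gibbs measure is a mixture of
them \cite{Bod06}.

At time $t$ the spins take values in a standard Borel space $E$. We denote
their configuration by $\eta\in E^{\Z^d}$, and by $\F_V$ the sigma-field
generated by $\eta_V$. For finite $\Delta$ put $\Delta_n=\Delta+\Lambda_n$.

\begin{Definition}\label{def}
A probability measure $\lambda$ on $E^{\Z^d}$ is \emph{exponentially almost
Gibbs}, with constants $C,c>0$, if for every finite $\Delta$ and every
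$n\geq1$ there is an $\F_{\Delta_n\setminus\Delta}$-measurable function
$\rho_{\Delta,n}$ such that, $\lambda$-almost surely,
\begin{equation}\label{osc}
\bigl\|\lambda(\eta_\Delta\in\cdot\,|\F_{\Delta^c})
-\lambda(\eta_\Delta\in\cdot\,|\F_{\Delta_n\setminus\Delta})\bigr\|
\leq\rho_{\Delta,n},
\end{equation}
and $\int\rho_{\Delta,n}\,d\lambda\leq C|\Delta|e^{-cn}$.
\end{Definition}

\begin{Remark}
The bound $\rho_{\Delta,n}$ does not depend on the configuration outside
$\Delta_n$. So \eqref{osc} controls the worst exterior configuration, and not
only a typical one. By the Borel--Cantelli lemma, almost every $\eta$ satisfies
$\rho_{\Delta,n}(\eta)\leq e^{-cn/2}$ for all large $n$. For finite $E$, almost
every configuration is therefore a point of essential continuity, with an
exponential modulus. In that case continuity of the entropy also bounds the
conditional mutual information of $\eta_\Delta$ and $\eta_{\Delta_n^c}$, given
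$\eta_{\Delta_n\setminus\Delta}$, by $C'|\Delta|^2e^{-c'n}$. This is finiteness
of the Markov length.
\end{Remark}

\subsection{Dynamics}

Let $\PP$ be the joint law of the initial spins $\sigma$ and of the
configuration $\eta$ at time $t$. Its second marginal is $\nu^t$. We describe
the dynamics by two probability measures $k_+,k_-$ on $E$, which give the free
evolution of one site, and by a correction $U$.

\begin{itemize}
\item[(A1)] {\bf Initial law.} The law $\nu$ of $\sigma$ is a mixture of
$\mu^+$ and $\mu^-$.
\item[(A2)] {\bf Memory.} $\|k_+-k_-\|\geq\delta$ for some $\delta>0$.
\item[(A3)] {\bf Weak interaction.} There are measurable functions
$U_A(\sigma_A,\eta_A)$, indexed by the finite connected sets $A$, with
\begin{equation}\label{norm}
\sup_x\sum_{A\ni x}e^{|A|}\|U_A\|_\infty\leq\e ,
\end{equation}
such that for every finite $V$ the conditional law of $(\sigma_V,\eta_V)$
given all other coordinates is proportional to
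\begin{equation}\label{dlr}
\exp\Bigl(\sum_{A\cap V\neq\emptyset}U_A(\sigma,\eta)\Bigr)\,
\mu_V^{\sigma}(\sigma_V)\prod_{x\in V}k_{\sigma_x}(d\eta_x).
\end{equation}
\end{itemize}

In the following examples $\NN$ is a fixed finite connected set containing the
origin.

\begin{Example}\label{ex1}{\bf Independent components}\\
Given $\sigma$, the sites run independent copies of an arbitrary process, whose
law depends only on the initial spin of the site. This covers spin flips with
any two rates, Brownian motions, Ornstein--Uhlenbeck processes, and
\eqref{sde} on $\R$ with a path-dependent self-interaction. Let $k_\pm$ be the
law at time $t$ for the initial spin $\pm1$. Then (A3) holds with $U=0$.
\end{Example}

\begin{Example}\label{ex2}{\bf Diffusions with space-time interaction}\\
Let $X$ solve \eqref{sde} on the circle $E=\R/2\pi\Z$, with $X_x(0)=0$ if
$\sigma_x=1$ and $X_x(0)=\pi$ if $\sigma_x=-1$. The drift $b_x(s,X)$ depends
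only on the paths at the sites of $x+\NN$ up to time $s$. It is Lipschitz for
the supremum distance between paths, uniformly in $x$ and on bounded time
intervals, and $|b_x|\leq\e_0$. It need be neither Markovian nor a gradient.
\end{Example}

\begin{Example}\label{ex3}{\bf Interacting spin flips}\\
Let $E=\{-1,1\}$. The spin at $x$ flips at a rate $c_x$ which depends on the
spins in $x+\NN$, and $|c_x-1|\leq\e_0\leq1/2$. Reversibility is not assumed.
\end{Example}

We show in the Appendix that, given $T$ and $\e$, the last two examples satisfy
(A2) with $\delta=e^{-2T}$ and (A3) for all $t\in(0,T]$, provided that $\e_0$
is small enough.

\section{Main result and its proof}\label{main}

\begin{Theorem}\label{thm}
Let $d\geq2$, $\beta\geq0$, $h\in\R$ and $\delta>0$. There are $\e,C,c>0$,
depending only on these parameters, such that under (A1)--(A3) the measure
$\nu^t$ is exponentially almost Gibbs with constants $C,c$.
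\end{Theorem}

\begin{Corollary}\label{cor}
Let $\nu$ be a translation-invariant Gibbs measure of the Ising model on
$\Z^d$, $d\geq2$, at any temperature and field.
\begin{enumerate}
\item In Example \ref{ex1}, $\nu^t$ is exponentially almost Gibbs for every
$t>0$.
\item For every $T$ there is $\e_0>0$, depending only on $d,\beta,h,\NN,T$,
such that in Examples \ref{ex2} and \ref{ex3} the measures $\nu^t$,
$0<t\leq T$, are exponentially almost Gibbs with common constants.
\end{enumerate}
\end{Corollary}

The corollary follows from the theorem and the Appendix. In its first part the
case $k_+=k_-$ is trivial, because $\nu^t$ is then a product measure. The word
``almost'' cannot be removed, by \cite{EFHR}.

\subsection{The initial spins given the present configuration}

Let $\PP^0$ be the law under which $\sigma\sim\nu$ and, given $\sigma$, the
$\eta_x$ are independent with laws $k_{\sigma_x}$. Choose densities
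$\kappa_\pm\geq0$ of $k_\pm$ with respect to $k_++k_-$ such that
$\kappa_++\kappa_-=1$. For every $\eta$ define
\[
\pi_V^\zeta(\sigma)\propto\mu_V^\zeta(\sigma)\prod_{x\in V}
\kappa_{\sigma_x}(\eta_x),\qquad
m_V^\zeta(x)=\pi_V^\zeta(\sigma_x=1),\qquad
I_V(x)=m_V^+(x)-m_V^-(x).
\]
The measure $\pi_V^\zeta$ is an Ising measure in a site-dependent, possibly
infinite, field. We use two of its properties.
\begin{itemize}
\item[(P1)] It satisfies the FKG inequality and is stochastically increasing
in $\zeta$. Hence $m_V^+(x)$ decreases and $m_V^-(x)$ increases with $V$.
\item[(P2)] Under $\PP^0$, the conditional law of $\sigma_V$ given $\eta$ and
$\sigma_{V^c}$ is $\pi_V^\sigma$.
\end{itemize}
For an integer $\ell\geq2$ put
\[
Q_z=z+\Lambda_\ell,\qquad B_z=z+\Lambda_{3\ell},\qquad
\theta_z=\min\Bigl\{1,\sum_{x\in Q_z}I_{B_z}(x)\Bigr\}.
\]
The function $\theta_z$ depends only on $\eta_{B_z}$. We call $Z\subset\Z^d$
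\emph{$R$-separated} if its points have mutual distances larger than $R$. The
theorem rests on the following finite-size estimate.

\begin{Lemma}\label{key}
Assume (A1) and (A2), and let $\alpha>0$. There is
$\ell_0=\ell_0(d,\beta,h,\delta,\alpha)$ such that for all $\ell\geq\ell_0$
and all finite $24\ell$-separated sets $Z$,
\[
\E^0\prod_{z\in Z}\theta_z\leq\alpha^{|Z|}.
\]
\end{Lemma}

We first deduce the theorem from this lemma.

\medskip\noindent
\textbf{Proof of Theorem \ref{thm}:}\\
Choose $\alpha$, then $\ell\geq\max\{2,\ell_0\}$, then $\e$, such that
\begin{equation}\label{choice}
2(3\alpha+e^{1-\ell})\leq(4d)^{-13^d},\qquad 4e^{\ell}\e|B_0|\leq1 .
\end{equation}
In particular $e^{4\e|B_0|}\leq3/2$. For $n\leq20\ell$ take
$\rho_{\Delta,n}=1$. Let now $n>20\ell$ and $\Lambda=\Delta_n$.

\emph{Step 1: two copies.} Fix $\eta_{\Lambda\setminus\Delta}$. For exterior
data $\omega=(\sigma_{\Lambda^c},\eta_{\Lambda^c})$, let $P^\omega$ be the law
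of $(\sigma_\Lambda,\eta_\Delta)$ obtained from \eqref{dlr} with $V=\Lambda$ by
conditioning on $\eta_{\Lambda\setminus\Delta}$. Both conditional laws in
\eqref{osc} are mixtures of the $\eta_\Delta$-marginals of the $P^\omega$. It
is thus enough to bound the distance between these marginals for two arbitrary
data $\omega,\omega'$.

Sample $(\sigma,\eta)$ from $P^\omega$ and, independently, $(\sigma',\eta')$
from $P^{\omega'}$. Put $s=(\sigma+\sigma')/2$ and $\tau=(\sigma-\sigma')/2$.
In the joint weight, an edge $xy$ meeting $\Lambda$ contributes
\[
e^{\beta(\sigma_x\sigma_y+\sigma'_x\sigma'_y)}
=e^{2\beta s_xs_y}\,e^{-2\beta|\tau_x\tau_y|}
+e^{2\beta s_xs_y}(e^{2\beta}-e^{-2\beta})\one_{\{\tau_x\tau_y=1\}},
\]
and a set $A$ meeting $\Lambda$ contributes
\[
e^{U_A(\sigma,\eta)+U_A(\sigma',\eta')}
=e^{-2\|U_A\|_\infty}
+\bigl(e^{U_A(\sigma,\eta)+U_A(\sigma',\eta')}-e^{-2\|U_A\|_\infty}\bigr).
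\]
Given the two copies, declare each edge and each set \emph{open} independently,
with probability equal to the share of the second term. An edge is then open
with probability $(1-e^{-4\beta})\one_{\{\tau_x\tau_y=1\}}$, and a set with
probability at most $4\|U_A\|_\infty$.

In both decompositions, the first term is unchanged when the two copies are
exchanged at any collection of sites. The second term is unchanged when they
are exchanged at all sites of the edge or set. Let $\mathcal C$ consist of
$\Delta$ and the sites joined to it through open edges and open sets. On the
event $\mathcal C\subset\Lambda$, exchanging the copies on $\mathcal C$
preserves the weight and preserves $\mathcal C$. Therefore
\begin{equation}\label{swap}
\|P^\omega(\eta_\Delta\in\cdot)-P^{\omega'}(\eta_\Delta\in\cdot)\|
\leq P(\mathcal C\not\subset\Lambda),
\end{equation}
where $P$ is the law of the whole construction.

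\emph{Step 2: one box.} Let $B_z\cup\partial B_z\subset\Lambda\setminus\Delta$.
Call $z$ \emph{crossed} if a path of open edges, all meeting $B_z$, joins $Q_z$
to $\partial B_z$. Along such a path $\tau$ is constant and equal to $1$ or
$-1$.

Suppose first that the two copies in $B_z$ have law
$\pi_{B_z}^+\otimes\pi_{B_z}^-$. Then $\tau=1$ on $\partial B_z$, and the
copies can be exchanged on any cluster of open edges which misses
$\partial B_z$. So the probability that $x$ is joined to $\partial B_z$ equals
the mean of $\tau_x$, which is $I_{B_z}(x)$. Hence $z$ is crossed with
probability at most $\theta_z$.

The probability of a crossing with $\tau=1$, given the spins, is an increasing
function of $(\sigma,-\sigma')$. By (P1), such a crossing has probability at
most $\theta_z$ under $\pi_{B_z}^\zeta\otimes\pi_{B_z}^{\zeta'}$ for all
$\zeta,\zeta'$. By symmetry the same holds for $\tau=-1$. Under $P$, given both
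copies outside $B_z$, the law of the spins in $B_z$ has density at most
$e^{4\e|B_0|}\leq3/2$ with respect to such a product. So the conditional
probability that $z$ is crossed is at most $3\theta_z$.

\emph{Step 3: many boxes.} Call $z$ \emph{touched} if an open set meets $B_z$.
Let $Z'$ be $24\ell$-separated, and let $j(A)$ be the number of boxes $B_z$,
$z\in Z'$, met by $A$. If $j(A)\geq2$, the connected set $A$ has at least
$\ell$ sites within distance $\ell$ of each of these boxes. So
$\ell j(A)\leq\ell+|A|$ in all cases. Given the two copies, the exponential
Chebyshev inequality bounds the probability that all $z\in Z'$ are touched by
\[
e^{-\ell|Z'|}\prod_{A:\,j(A)\geq1}\bigl(1+4\|U_A\|_\infty e^{\ell j(A)}\bigr)
\leq e^{-\ell|Z'|}\exp\bigl(4e^\ell\e|B_0||Z'|\bigr)\leq e^{(1-\ell)|Z'|}.
\]
Given the two copies, open sets and open edges are independent. Combining this
with Step 2, for every $24\ell$-separated set $Z$ of points as in Step 2,
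\begin{equation}\label{many}
P(\text{every $z\in Z$ is crossed or touched})
\leq\prod_{z\in Z}(3\theta_z+e^{1-\ell}).
\end{equation}

\emph{Step 4: counting paths.} If $\mathcal C\not\subset\Lambda$, there is a
path from $\Delta$ to $\Lambda^c$ each of whose edges is open or lies in an
open set. It has a piece along which the distance to $\Delta$ goes from $5\ell$
to $n-5\ell$ and stays between these values. Tile $\Z^d$ by the boxes $Q_z$,
$z\in(2\ell+1)\Z^d$. The tiles met by this piece contain a self-avoiding chain
of $q=\lfloor(n-10\ell)/(2\ell+1)\rfloor$ adjacent tiles, starting within
distance $5\ell$ of $\Delta$. The centre $z$ of each of them satisfies
$B_z\cup\partial B_z\subset\Lambda\setminus\Delta$. Following the path from
$Q_z$ until it leaves $B_z$, we see that $z$ is crossed or touched.

There are at most $7^d|\Delta|(2d)^q$ chains $\gamma$ with these geometric
properties. For each, let $Z(\gamma)$ be a largest set of its centres that are
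congruent modulo $13(2\ell+1)$. This set is $24\ell$-separated and has at least
$q/13^d$ points. By \eqref{swap} and \eqref{many}, inequality \eqref{osc} holds
with the $\F_{\Lambda\setminus\Delta}$-measurable function
\[
\rho_{\Delta,n}=\sum_\gamma\prod_{z\in Z(\gamma)}(3\theta_z+e^{1-\ell}).
\]
By (A3), the law of $(\sigma,\eta_W)$ under $\PP$ has density at most
$e^{2\e|W|}$ with respect to its law under $\PP^0$, for every finite $W$. We
take for $W$ the union of the boxes $B_z$, $z\in Z(\gamma)$, expand the
product, and apply Lemma \ref{key} and \eqref{choice}:
\[
\E\rho_{\Delta,n}\leq\sum_\gamma\bigl(2(3\alpha+e^{1-\ell})\bigr)^{|Z(\gamma)|}
\leq7^d|\Delta|(2d)^q(4d)^{-q}=7^d|\Delta|\,2^{-q}.
\]
\fin

\begin{Remark}
When $U=0$, Steps 2--4 with $\Delta=\{0\}$, applied to
$\pi_{\Lambda_n}^+\otimes\pi_{\Lambda_n}^-$, also give
$\E^0I_{\Lambda_n}(0)\leq Ce^{-cn}$. Thus the Ising model in the random field
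produced by a noisy observation of one of its own phases has exponential decay
of the boundary influence, in every dimension, at every temperature and for
every positive strength of the signal.
\end{Remark}

It remains to prove Lemma \ref{key}. From now on $U=0$ and we omit the
superscript $0$. The constants $C,c>0$ depend only on $d,\beta,h,\delta$ and
may change from line to line.

\subsection{Comparison with randomly revealed spins}

Let $\E_p$ refer to the following choice of $k_\pm$: independently at each
site, $\eta_x=\sigma_x$ with probability $p$, and $\eta_x=0$ otherwise. Under
$\E_p$, the quantities $\pi^\zeta_V$, $m_V^\zeta$ and $I_V$ are those belonging
to this choice. We fix
\[
a_0=(1+e^{4d\beta+2|h|})^{-1},\qquad p=a_0\delta^2 .
\]
Site-by-site comparisons with erasure are familiar in information theory, see
\cite{PW}. Here finite energy lets us make the comparison in the opposite
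direction.

\begin{Lemma}\label{compare}
Let $V$ be finite and $x\in V$. Let $\sigma$ have any law under which the
conditional law of $\sigma_V$ given $\sigma_{V^c}$ is $\mu_V^\sigma$. Under
(A2),
\[
\E\,m_V^+(x)\leq\E_p\,m_V^+(x)\leq\mu_V^+(\sigma_x=1),\qquad
\E\,m_V^-(x)\geq\E_p\,m_V^-(x)\geq\mu_V^-(\sigma_x=1).
\]
\end{Lemma}
\textbf{Proof:}\\
We allow different sites to have different pairs $k_\pm$, and change these
pairs one at a time. Fix $z\in V$ and condition on $\eta_{V\setminus z}$. Let
$\pi$ be the measure $\pi_V^+$ without the factor at $z$. Put
\[
b=\pi(\sigma_z=1),\qquad a=\PP(\sigma_z=1\,|\,\eta_{V\setminus z}),\qquad
u_\pm=\pi(\sigma_x=1\,|\,\sigma_z=\pm1).
\]
The true conditional law of $\sigma_V$ is a mixture of measures like $\pi$ with
other boundary conditions. So (P1) gives $a\leq b$ and $u_+\geq u_-$. Since $z$
is unobserved, $a_0\leq b\leq1-a_0$.

After $\eta_z$ is observed we have $m_V^+(x)=u_-+(u_+-u_-)b'$, where
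\[
b'=\frac{b\kappa_+(\eta_z)}{b\kappa_+(\eta_z)+(1-b)\kappa_-(\eta_z)} .
\]
The conditional law of $\eta_z$ is $ak_++(1-a)k_-$, while the mean of $b'$
under $bk_++(1-b)k_-$ is $b$. Therefore the conditional mean of $b'$ is
$b-(b-a)J$, with
\[
J=\int b'\,d(k_+-k_-)
=b(1-b)\int\frac{(\kappa_+-\kappa_-)^2}{b\kappa_++(1-b)\kappa_-}\,d(k_++k_-).
\]
The Cauchy--Schwarz inequality gives $J\geq4b(1-b)\|k_+-k_-\|^2\geq p$. If
instead the spin at $z$ is revealed with probability $p$, then $J=p$. If it is
not observed at all, then $J=0$. Each of these two replacements increases the
mean of $m_V^+(x)$. The argument for $m_V^-$ is the same, with $a\geq b$.
\fin

\noindent
\textbf{Proof of Lemma \ref{key} when $h\neq0$ or $\beta\leq\beta_c$:}\\
We claim that, uniformly over the laws of $\sigma$ allowed in Lemma
\ref{compare} with $V=\Lambda_n$,
\begin{equation}\label{unique}
\E\,I_{\Lambda_n}(0)\leq Ce^{-cn}.
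\end{equation}
For $h\neq0$, Ott \cite{Ott} proves exponential weak mixing, so that
$\mu^+_{\Lambda_n}(\sigma_0=1)-\mu^-_{\Lambda_n}(\sigma_0=1)\leq Ce^{-cn}$.
The claim follows from Lemma \ref{compare}.

Let $h=0$ and $0<\beta\leq\beta_c$; the case $\beta=0$ is trivial. By Lemma
\ref{compare} it suffices to bound $\E_pI_{\Lambda_n}(0)$. We use
\cite[Theorem 1.1]{DSS}: for a ferromagnetic Ising model on a finite graph, any
real field $g$ and any field $g'\geq0$,
\[
\langle\sigma_0\rangle_{g+g'}-\langle\sigma_0\rangle_{g-g'}
\leq\langle\sigma_0\rangle_{g'}-\langle\sigma_0\rangle_{-g'} .
\]
Let $R$ be the set of revealed sites. If $0\in R$, then $I_{\Lambda_n}(0)=0$.
Otherwise apply the inequality on $\Lambda_n\setminus R$, with $g$ the field
exerted by the revealed spins and $g'$ the field exerted by the plus boundary.
We find that $I_{\Lambda_n}(0)$ is at most the magnetization
$\langle\sigma_0\rangle^+$ of the zero-field model in $\Lambda_n$, with plus
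boundary condition, from which all edges meeting $R$ have been removed.

Assign each edge meeting $\Lambda_n$ to one of its endpoints in $\Lambda_n$,
and mark the edges independently with probability $p/2d$. A site owns a marked
edge with probability at most $p$, independently of the other sites. So we can
couple the marks with $R$ in such a way that all marked edges meet $R$. By
Griffiths' inequality, removing only the marked edges gives a larger
magnetization.

We now average as in \cite{ACCN}. As a function of $v=\tanh J_e$, where $J_e$
is the coupling on one edge $e=xy$, the magnetization is
\[
\frac{\langle\sigma_0\rangle'+v\langle\sigma_0\sigma_x\sigma_y\rangle'}
{1+v\langle\sigma_x\sigma_y\rangle'},
\]
where the prime refers to $J_e=0$. By Griffiths' inequalities this function is
concave on $[0,1)$. Jensen's inequality, applied edge by edge, yields
\[
\E_pI_{\Lambda_n}(0)\leq\langle\sigma_0\rangle^+_{\Lambda_n,\beta'},\qquad
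\tanh\beta'=(1-p/2d)\tanh\beta .
\]
Since $\beta'<\beta_c$, the right side decays exponentially \cite{ABF,DRT}.
This proves \eqref{unique}.

For $x\in Q_z$ we have $I_{B_z}(x)\leq I_{x+\Lambda_{2\ell}}(x)$. By
\eqref{unique}, the conditional mean of $\theta_z$ given $(\sigma,\eta)$
outside $B_z$ is at most $C(2\ell+1)^de^{-c\ell}$. The lemma follows by
successive conditioning.
\fin

\subsection{Estimates in the coexistence region}

Let $h=0$ and $\beta>\beta_c$. We write $\E^\pm$ when $\nu=\mu^\pm$. Let $\phi$
be the infinite-volume random-cluster measure associated with the Ising model.
One obtains $\mu^\pm$ by giving the infinite cluster the sign $\pm$ and the
finite clusters independent fair signs. Put
$S_r=\Lambda_r\setminus\Lambda_{r-1}$. We need three known facts, valid for all
large $r$.
\begin{itemize}
\item[(F1)] If $A$ depends on the edges in $\Lambda_r$ and $B$ on the edges not
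in $\Lambda_{2r}$, then
$|\phi(A\cap B)-\phi(A)\phi(B)|\leq e^{-cr}\phi(A)\phi(B)$.
\item[(F2)] $\phi(0\leftrightarrow S_r,\ 0\not\leftrightarrow\infty)\leq
e^{-cr}$.
\item[(F3)] Let $G$ be the event that all sites of $\Lambda_r$ which are joined
to $S_{2r}$ are joined to one another inside $\Lambda_{2r}$. Then
$\phi(G^c)\leq e^{-cr}$.
\end{itemize}
For $d\geq3$, (F1) is \cite[Corollary 1.4]{DGR}, while (F2) and (F3) come from
the coarse graining of Pisztora and Bodineau \cite{Pis,Bod05}, see
\cite[sections 1.2 and 3.1]{DGR}. For $d=2$ they follow from exponential decay
in the dual model and \cite{Alex}.

In (F1), let $B$ be the event that all edges of $\Lambda_{2r+1}$ not in
$\Lambda_{2r}$ are open, which gives the wired boundary condition, and let
$A=\{0\leftrightarrow S_r\}$. Together with (F2) this shows that
\begin{equation}\label{relax}
0\leq\mu^+_{\Lambda_r}(\sigma_0=1)-\mu^+(\sigma_0=1)\leq Ce^{-cr}.
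\end{equation}

Distant blocks are not nearly independent under $\mu^+$ after conditioning,
because they may lie in a common droplet of the minus phase. The next lemma
avoids this difficulty for functions which are small in both phases.

\begin{Lemma}\label{decouple}
Let $f(\sigma,\eta)\in[0,1]$ depend only on the coordinates in $\Lambda_r$, and
let $f_z$ be its translate by $z$. For large $r$ and every finite
$8r$-separated set $Z$,
\[
\E^\pm\prod_{z\in Z}f_z\leq\bigl(2\E^+f+2\E^-f+Ce^{-cr}\bigr)^{|Z|}.
\]
\end{Lemma}
\textbf{Proof:}\\
Sample the edges from $\phi$. Attach to each site $x$, independently, a fair
sign and two variables $Y_x^\pm$ with laws $k_\pm$. A finite cluster receives
the sign attached to its lexicographically first site, and
$\eta_x=Y_x^{\sigma_x}$.

Define $\sigma^\pm$ on $\Lambda_r$ as follows: sites joined to $S_{2r}$ get the
sign $\pm$, and the others keep the sign of their cluster. Let $\eta^\pm$ be
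the corresponding values of $Y$. On $G$, the restriction of $(\sigma,\eta)$ to
$\Lambda_r$ is either $(\sigma^+,\eta^+)$ or $(\sigma^-,\eta^-)$. Thus
\[
f\leq\hat f:=\one_{G^c}+f(\sigma^+,\eta^+)+f(\sigma^-,\eta^-),
\]
and $\hat f$ depends only on the edges and attached variables in
$\Lambda_{2r}$. By (F2), $\sigma^\pm$ agrees on $\Lambda_r$ with the
configuration built for $\mu^\pm$, except with probability $Cr^de^{-cr}$. With
(F3), the mean of $\hat f$ is at most $\E^+f+\E^-f+Ce^{-cr}$. By (F1), its
conditional mean given all variables outside $\Lambda_{4r}$ is at most twice as
large. Successive conditioning finishes the proof.
\fin

We come to the central estimate. Put $D(n)=\E_p^+I_{\Lambda_n}(0)$. This is a
non-increasing function of $n$, and by symmetry it also equals
$\E_p^-I_{\Lambda_n}(0)$.

\begin{Lemma}\label{fast}
For every $k$ we have $n^kD(n)\to0$ as $n\to\infty$.
\end{Lemma}
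\textbf{Proof:}\\
Throughout, $\eta$ consists of spins revealed with probability $p$. Let $n$ be
large and $r=\lfloor n^{1/(2d)}\rfloor$.

\emph{Step 1: a local test which is small in both phases.} Define
\[
u(\sigma,\eta)=m^+_{\Lambda_{r-1}}(0)-m^\sigma_{\Lambda_{r-1}}(0)\in[0,1].
\]
By (P2), Lemma \ref{compare} and \eqref{relax},
\[
\E_p^+u\leq\mu^+_{\Lambda_{r-1}}(\sigma_0=1)-\mu^+(\sigma_0=1)\leq Ce^{-cr}.
\]

Let $w=\lfloor\sqrt r\rfloor$, let $x_j=jwe_1$ for $1\leq j\leq w$, and let
$\chi$ be the indicator of $\sum_j\eta_{x_j}>0$. Put a box of radius
$\lfloor w/3\rfloor$ with plus boundary condition around each $x_j$. This
dominates $(\sigma_{x_j})_j$ under $\mu^+$ by independent spins, whose common
mean is at least $\mu^+(\sigma_0)>0$. By \eqref{relax}, a monotone coupling
makes the two families equal except with probability $Cwe^{-cw}$. Hoeffding's
inequality and symmetry now give
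\begin{equation}\label{chi}
\E_p^+(1-\chi)\leq Ce^{-c\sqrt r},\qquad \E_p^-\chi\leq Ce^{-c\sqrt r}.
\end{equation}
So $f=u\chi$ depends only on the coordinates in $\Lambda_r$, and
$\E_p^\pm f\leq Ce^{-c\sqrt r}$.

Choose an $8r$-separated set $Z\subset\Lambda_{n-r}$ with
$|Z|\geq c(n/r)^d\geq cn^{d-1/2}$, and let $N=\sum_{z\in Z}f_z$. This function
depends only on the coordinates in $\Lambda_n$. Since $e^f\leq1+2f$, expanding
the product and applying Lemma \ref{decouple} yields
\begin{equation}\label{moment}
\log\E_p^+e^{N}\leq C|Z|e^{-c\sqrt r}.
\end{equation}

\emph{Step 2: the cost of a wrong boundary condition.} Let $(\sigma,\eta)$ come
from the plus phase. By (P1) and (P2) we can construct a configuration
$\xi\leq\sigma$ on $\Lambda_{2n+1}$ whose conditional law given $\eta$ is
$\pi^-_{\Lambda_{2n+1}}$. We write $\E$ for the expectation in this coupling.
Let $K$ be the number of sites of $\partial\Lambda_n$ where $\xi$ and $\sigma$
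differ. For $y\in\partial\Lambda_n$ we have
$y+\Lambda_n\subset\Lambda_{2n+1}$, so
\[
\PP(\xi_y\neq\sigma_y)=\E\,m^\sigma_{y+\Lambda_n}(y)-\E\,m^-_{\Lambda_{2n+1}}(y)
\leq D(n).
\]
Hence $\E K\leq Cn^{d-1}D(n)$.

For every $\eta$ we have $\pi^\xi_{\Lambda_n}\leq e^{4\beta K}
\pi^\sigma_{\Lambda_n}$ as measures. Jensen's inequality gives
\[
\pi^\xi_{\Lambda_n}(N)\leq\log\pi^\xi_{\Lambda_n}(e^N)
\leq4\beta K+\log\pi^\sigma_{\Lambda_n}(e^N).
\]
Take expectations. By the Markov property of $\pi^-_{\Lambda_{2n+1}}$, the left
side has mean $\E N(\xi,\eta)$. By Jensen's inequality and (P2), the last term
has mean at most $\log\E_p^+e^N$. With \eqref{moment} we obtain
\begin{equation}\label{upper}
\E N(\xi,\eta)\leq Cn^{d-1}D(n)+C|Z|e^{-c\sqrt r}.
\end{equation}

\emph{Step 3: iteration.} For $z\in Z$, both $z+\Lambda_{r-1}$ and
$\Lambda_{2n+1}$ lie in $z+\Lambda_{3n}$. By the Markov property and (P1),
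\[
\E\,u_z(\xi,\eta)=\E\,m^+_{z+\Lambda_{r-1}}(z)-\E\,m^-_{\Lambda_{2n+1}}(z)
\geq D(3n).
\]
The factor $\chi_z$ depends only on $\eta$, which comes from the plus phase. So
\eqref{chi} gives $\E N(\xi,\eta)\geq|Z|(D(3n)-Ce^{-c\sqrt r})$. We compare
this with \eqref{upper} and divide by $|Z|$:
\[
D(3n)\leq Cn^{-1/2}D(n)+C\exp\bigl(-cn^{1/(4d)}\bigr).
\]
For fixed $k$, the sequence $v_j=3^{jk}D(3^j)$ therefore satisfies
$v_{j+1}\leq o(1)\,v_j+o(1)$, and so tends to $0$. As $D$ is non-increasing,
the lemma follows.
\fin

\noindent
\textbf{Proof of Lemma \ref{key} when $h=0$ and $\beta>\beta_c$:}\\
For any $k_\pm$ satisfying (A2), (P1) and Lemma \ref{compare} give
\[
\E^\pm\theta_0\leq(2\ell+1)^dD(2\ell).
\]
The right side tends to $0$ by Lemma \ref{fast}. Apply Lemma \ref{decouple}
with $f=\theta_0$ and $r=3\ell$. This proves Lemma \ref{key} for
$\nu=\mu^\pm$, and hence for all mixtures. Theorem \ref{thm} is now proved.
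\fin

\section{Appendix}\label{appendix}

We verify (A2) and (A3) for Examples \ref{ex2} and \ref{ex3}. The cluster
expansion is of the kind used in \cite{RRR,RR}. It is applied here only to the
transition kernel, so the initial temperature plays no role.

Let $k_\pm$ be the transition laws of the free dynamics, with $b=0$ or
$c_x=1$ respectively. Testing against the cosine gives
$\|k_+-k_-\|\geq e^{-t/2}$ in Example \ref{ex2}. In Example \ref{ex3} we have
$\|k_+-k_-\|=e^{-2t}$. This is (A2).

For a box $\Lambda$, let $X^\Lambda$ be the process in which the interaction at
$x$ is kept only if $x+\NN\subset\Lambda$. By Girsanov's formula, the law of
$X^\Lambda(t)$ given $\sigma$ has, with respect to $\otimes_xk_{\sigma_x}$, the
density
\begin{equation}\label{density}
Z_\Lambda(\sigma,\eta)=E^{\sigma,\eta}\prod_{x:\,x+\NN\subset\Lambda}e^{F_x}.
\end{equation}
Here $E^{\sigma,\eta}$ refers to independent bridges of the free dynamics, and
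the Girsanov exponent $F_x$ depends on the paths in $x+\NN$. We first show that
\begin{equation}\label{small}
\e_1:=\sup_{0<t\leq T}\ \sup_{x,\sigma,\eta}\
\bigl(E^{\sigma,\eta}|e^{F_x}-1|^{|\NN|}\bigr)^{1/|\NN|}\longrightarrow0
\qquad\text{as }\e_0\to0 .
\end{equation}
It is enough to check that the variables $F_x/\e_0$ have exponential moments of
every order, bounded uniformly in $x,\sigma,\eta,t\leq T$ and $\e_0\leq1/2$.

\subsection{Example \ref{ex2}: the Girsanov exponent}

Let $B_x$ be the real Brownian motion driving the free path at $x$. Then
\[
F_x=\int_0^tb_x\,dB_x-\frac12\int_0^tb_x^2\,ds .
\]
Given $\sigma$ and $\eta$, the endpoints $Y_x=B_x(t)$ are independent. Each has
Gaussian weights on a coset of $2\pi\Z$, and so has uniformly bounded
exponential moments. Given all $Y_x$, write $B_x(s)=sY_x/t+\tilde B_x(s)$, with
independent standard bridges $\tilde B_x$. In the filtration enlarged by the
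endpoints,
\[
dB_x=dW_x+\Bigl(\frac{Y_x}{t}-\frac{\tilde B_x(s)}{t-s}\Bigr)ds ,
\]
where $W_x$ is a Brownian motion. Therefore
\[
\frac{|F_x|}{\e_0}\leq\Bigl|\int_0^t\frac{b_x}{\e_0}\,dW_x\Bigr|+|Y_x|
+\int_0^t\frac{|\tilde B_x(s)|}{t-s}\,ds+T .
\]
The first integral is a martingale with quadratic variation at most $T$. The
variable $\tilde B_x(s)/\sqrt{t-s}$ is centred Gaussian with variance at most
$1$. So Jensen's inequality for the weight $(t-s)^{-1/2}ds$ bounds the
exponential moments of the second integral. This proves \eqref{small}.

\subsection{Example \ref{ex3}: the Girsanov exponent}

Here $F_x$ is the sum of $\log c_x$ over the flips at $x$, minus
$\int_0^t(c_x-1)\,ds$. Thus $|F_x|/\e_0\leq2N_x+T$, where $N_x$ is the number
of flips at $x$. Under the bridge law, $N_x$ is a Poisson variable of parameter
$t\leq T$ conditioned on its parity. Its exponential moments are uniformly
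bounded, which proves \eqref{small}.

\subsection{Expansion of the transition kernel}

Write $e^{F_x}=1+(e^{F_x}-1)$ in \eqref{density} and expand. Call a finite set
$\gamma$ a polymer if the sets $x+\NN$, $x\in\gamma$, form a connected family
under intersection. Its support $\gamma+\NN$ is connected. By independence of
the bridges, $Z_\Lambda$ is the partition function of polymers with disjoint
supports in $\Lambda$ and weights
\[
w(\gamma)=E^{\sigma,\eta}\prod_{x\in\gamma}(e^{F_x}-1).
\]
Each site lies in at most $|\NN|$ of the sets $x+\NN$. The generalised H\"older
inequality \cite[Lemma 3.5]{RRR} therefore gives
$|w(\gamma)|\leq\e_1^{|\gamma|}$. The number of polymers with $j$ points whose
support contains a given site grows at most exponentially in $j$. So, for
$\e_1$ small, the Koteck\'y--Preiss theorem \cite{KP} gives
\[
\log Z_\Lambda=\sum_{A\subset\Lambda}U_A(\sigma_A,\eta_A).
\]
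Here $U_A$ collects the clusters with support $A$ and does not depend on
$\Lambda$. The bound \eqref{norm} holds for any prescribed $\e$ once $\e_1$ is
small enough.

Consequently the joint law of $(\sigma,X^\Lambda(t))$ satisfies \eqref{dlr},
with the sum restricted to $A\subset\Lambda$. As $\Lambda\uparrow\Z^d$ these
laws converge weakly to $\PP$. This follows from Picard iteration in Example
\ref{ex2} and from the graphical construction in Example \ref{ex3}. Their
marginals in a finite set $V$ have densities at most $e^{2\e|V|}$ with respect
to the marginal of $\PP^0$. Hence the convergence extends to all bounded
measurable local functions, and to their uniform limits. By \eqref{norm}, the
kernels \eqref{dlr} are such uniform limits, and their truncations to
$A\subset\Lambda$ converge uniformly. Passing to the limit gives (A3).

\end{document}
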